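\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tW}{\widetilde W}
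\newcommand{\BA}{\mathbb A}
\newcommand{\BG}{\mathbb G}
\newcommand{\BJ}{\mathbb J}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CP}{\mathcal P}
\newcommand{\kk}{\mathbf k}
\newcommand{\pp}{{\underline p}}
\newcommand{\s}{\sigma}

\title{The Product Structure of Affine Deligne--Lusztig Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deligne--Lusztig reduction cuts an affine Deligne--Lusztig variety $X_x(b)$ into iterated $\BG_m$- and $\BA^1$-bundles over classical Deligne--Lusztig varieties. We determine these bundles for every reductive group and all $x$ and $b$. Each of them is the quotient of a direct product by a finite torus, which acts through explicit roots. We also decide exactly when the bundles are trivial. They were known to be trivial over a base of Coxeter type, and we prove a converse for basic $b$. The converse rests on the computation of the invertible functions on classical Deligne--Lusztig varieties.
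\end{abstract}

\section{Introduction}
\subsection{Background}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ with residue field $\mathbb F_q$. Write $\breve F$ for the completed maximal unramified extension, $\s$ for its Frobenius, and $\CI\subset G(\breve F)$ for a $\s$-stable Iwahori subgroup. Rapoport \cite{Rap05} attached to an element $x$ of the Iwahori--Weyl group $\tW$ and to $b\in G(\breve F)$ the \emph{affine Deligne--Lusztig variety}
\[
X_x(b)=\{g\CI\in G(\breve F)/\CI\mid g^{-1}b\s(g)\in\CI x\CI\}.
\]
It carries an action of the $\s$-centralizer $\BJ_b(F)$ of $b$. These varieties govern the reduced loci of Rapoport--Zink spaces and the basic loci of Shimura varieties. For arithmetic applications one wants to know them explicitly, and not only through invariants such as their dimension.

The general tool is the reduction method of Deligne--Lusztig \cite{DL76} and G\"ortz--He \cite{GH10}. Combined with the work of He and He--Nie on minimal length elements \cite{He14,HN14}, it gives a finite decomposition
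\[
X_x(b)=\bigsqcup_{\pp}X_\pp
\]
indexed by paths in a reduction tree of $x$. Each connected component of $X_\pp$ is a tower of Zariski-locally trivial $\BG_m$- and $\BA^1$-bundles over a classical Deligne--Lusztig variety $X'$. This suffices for counting points and dimensions. It does not identify $X_\pp$ as a variety.

So far, the pieces have been identified when $X'$ is of Coxeter type, or when the tower is empty, as in \cite{GH15,GHN19}. He--Nie--Yu \cite{HNY24} showed that for elements with finite Coxeter part there is a single piece, with $X'$ of Coxeter type. Schremmer--Shimada--Yu \cite{SSY} extended this to elements of positive Coxeter type. They also proved that the tower is then trivial, provided that $b$ is basic and $G$ is split over $\mathbb F_q(\!(t)\!)$. The strongest known result is due to Nie--Schremmer--Yu \cite{NSY}: the tower is trivial whenever its base lifts to the loop group, and a base of Coxeter type does lift. Schremmer--Viehmann \cite{SV} applied these results to Shimura data of depth less than two.

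Outside type $A$, bases that are not of Coxeter type occur already in rank two. This leaves two questions. What are the pieces in general? And is the Coxeter condition in the product theorem an artifact of the method? We answer both.

\subsection{Main Result}
We work with perfect schemes. In equal characteristic, our isomorphisms are thus universal homeomorphisms of the usual varieties, as in \cite{NSY}.

A reduction path $\pp$ is a sequence of elementary steps, labelled by simple affine reflections $s_1,\dots,s_n$. Each step is a cyclic shift (type $0$), contributes a $\BG_m$-bundle (type I), or contributes an $\BA^1$-bundle (type II). To the $j$-th step we attach the root
\[
\beta_j=s_ns_{n-1}\cdots s_{j+1}(\alpha_{s_j}).
\]
The endpoint of $\pp$ determines a finite parabolic subgroup $W_K$, an automorphism $\delta$ of it, and an element $u\in W_K$. The base $X'$ is the Deligne--Lusztig variety of $u$. Let $Y'\to X'$ be its Deligne--Lusztig covering, whose group is a finite torus $T'$. See \S\ref{sec:prelim} for details.

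\begin{alphatheorem}[Cf.\ Theorem~\ref{thm:main}]\label{thm:A}
Let $G$, $x$, $b$ and $\pp$ be arbitrary. Every connected component of $X_\pp$ is affine, and is isomorphic over $X'$ to
\[
Y'\times^{T'}\Bigl(\prod_{j\text{ of type I}}\BG_m\times\prod_{j\text{ of type II}}\BA^1\Bigr),
\]
where $T'$ acts on the $j$-th factor through $\beta_j$.
\end{alphatheorem}

We say that $\pp$ \emph{splits} if every bundle in its tower is trivial. A $\delta$-connected component $C$ of $K$ is called \emph{Coxeter} if the factor of $u$ in $W_C$ is a $\delta$-Coxeter element. Write $P_C$ for the weight lattice of $C$, and $\beta|_C\in P_C$ for the restriction of a root $\beta$ to the coroots of $C$.

\begin{alphatheorem}[Cf.\ Theorems~\ref{thm:split} and~\ref{thm:basic}]\label{thm:B}
Let $\pp$ be a reduction path of $x$ that contributes to $X_x(b)$.
\begin{enumerate}[(a)]
\item The path splits if and only if $\beta_j|_C\in(q-u\delta)P_C$ for every step $j$ of type I or II and every non-Coxeter component $C$. For $q\geq5$, this means that all these $\beta_j|_C$ vanish.
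\item Let $q\geq 5$ and let $b$ be basic. Suppose that $x$ is not of minimal length in its $\s$-conjugacy class and that its $\s$-support is $\delta$-connected. Then $\pp$ splits if and only if its endpoint is of Coxeter type.
\end{enumerate}
\end{alphatheorem}

So the Coxeter condition in the product theorems of \cite{SSY,NSY} is sharp, and Theorem~\ref{thm:A} is the form that these theorems take in general. For instance, for $G=\mathrm{Sp}_4$ and every $q$, there is an $x$ such that every connected component of $X_x(1)$ is a non-trivial line bundle over a classical Deligne--Lusztig variety (Example~\ref{ex:C2}). In type $G_2$ we find a piece whose components are not even abstractly isomorphic to the corresponding direct product (Example~\ref{ex:G2}).

These are results on the individual pieces. We do not determine how the pieces are glued, and we do not claim that the isomorphisms respect the stabilizers in $\BJ_b(F)$.

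\subsection{Applications}
By Theorem~\ref{thm:A}, every irreducible component of every $X_x(b)$ has a dense open subset of the displayed form. If only one path contributes, the theorem describes all of $X_x(b)$. This covers the situation of \cite[Theorem~1.1]{NSY} without the lifting hypothesis. For $q\geq5$, we show that this hypothesis holds only in Coxeter type (Corollary~\ref{cor:lift}).

Theorem~\ref{thm:B} leads to the following classification.

\begin{alphacorollary}[Cf.\ Corollary~\ref{cor:class}]
Let $q\geq5$ and assume that the affine Dynkin diagram of $G$ is connected. Let $b=\dot\tau$ with $\ell(\tau)=0$. All reduction paths contributing to the varieties $X_x(b)$, $x\in\tW$, split if and only if $\Ad(\tau)\circ\s$ is a rotation of $\widetilde A_n$, the flip of $\widetilde C_2$, or an automorphism of order four of $\widetilde D_4$.
\end{alphacorollary}

To use such descriptions at parahoric level, one has to compare $X_x(b)$ with its image, an Ekedahl--Kottwitz--Oort--Rapoport (EKOR) stratum. In \S\ref{sec:EKOR} we give a short proof that the two are isomorphic if the finite part of $x$ is $\s$-elliptic. For perfect schemes, this confirms a conjecture from the introduction of \cite{NSY}.

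\subsection{Units on Classical Deligne--Lusztig Varieties}
The proof of Theorem~\ref{thm:A} is short. We follow homogeneous line bundles along the path, and we replace the lifts of \cite{SSY,NSY} by the affineness theorem of Orlik--Rapoport and He. Most of the work goes into Theorem~\ref{thm:B}, which needs the following result.

\begin{alphatheorem}[Cf.\ Theorem~\ref{thm:units}]\label{thm:D}
Consider a simply connected semisimple group over $\mathbb F_q$ with weight lattice $P$, whose Frobenius $\delta$ permutes the simple factors transitively. Let $w$ be a Weyl group element of full $\delta$-support that is not a $\delta$-Coxeter element. Then every invertible function on $X(w)$ is constant, and $P/(q-w\delta)P$ embeds into $\Pic X(w)$.
\end{alphatheorem}

Barinaga \cite{Bar} computed $\Pic X(w)$ for the longest element. The assertion on units follows in untwisted type $A$ from Orlik's results on $H^1$ \cite{Orl18}, and for certain elements of length one more than a Coxeter element from \cite{Bar}. These results do not reach general minimal length elements, which are the ones we need. Our proof is uniform in $w$. It intersects the divisor of a unit with the boundary curves of a smooth compactification.

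In \S\ref{sec:prelim} we fix notation and state the results that we quote. Theorem~\ref{thm:D} is proved in \S\ref{sec:classical}. Theorem~\ref{thm:A} is proved in \S\ref{sec:step} and \S\ref{sec:mainresult}, and Theorem~\ref{thm:B} in \S\ref{sec:converse} and \S\ref{sec:basic}. The examples and the passage to parahoric level are in \S\ref{sec:examples} and \S\ref{sec:EKOR}.

\section{Preliminary}\label{sec:prelim}
\subsection{Affine Weyl group}
Let $\kk=\overline{\mathbb F}_q$, of characteristic $p$. Outside \S\ref{sec:classical}, all schemes over $\kk$, including $\BG_m$ and $\BA^1$, are tacitly replaced by their perfections.

Choose a maximal $\breve F$-split torus $S$ defined over $F$ whose apartment contains a $\s$-stable alcove. Let $\CI$ be the Iwahori subgroup of this alcove. The Iwahori--Weyl group is $\tW=W_\af\rtimes\Omega$, where $(W_\af,\BS_\af)$ is a Coxeter system and $\Omega$ consists of the elements of length zero. Both $\tW$ and $\s$ act linearly on $X^*(S)$. Let $\Phi\subset X^*(S)$ be the root system of $G_{\breve F}$, which may be non-reduced.

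A subset $K\subseteq\BS_\af$ is \emph{spherical} if $W_K$ is finite. It then defines a parahoric subgroup $\CP_K\supseteq\CI$ with reductive quotient $\overline G_K$. We recall from \cite[\S3.5]{Tit79} that $H=\overline G_\emptyset$ is a torus with character lattice $X^*(S)$, and that it is a maximal torus of each $\overline G_K$. The image of $\CI$ in $\overline G_K$ is a Borel subgroup, $\CP_K/\CI$ is the flag variety of $\overline G_K$, and $W_K$ is its Weyl group. The simple root of $\overline G_K$ belonging to $s\in K$ is an element $\alpha_s\in\Phi$ that does not depend on $K$.

Let $\delta$ be an automorphism of a Coxeter diagram. The \emph{$\delta$-support} of an element is the smallest $\delta$-stable set of simple reflections containing the letters of a reduced word. A \emph{$\delta$-Coxeter element} is a product of simple reflections, one from each $\delta$-orbit. A diagram is \emph{$\delta$-connected} if $\delta$ permutes its connected components transitively.

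\subsection{Affine Deligne--Lusztig varieties}
Let $\Fl=LG/\CI$ be the affine flag variety; see \cite{Zhu17,BS17} for mixed characteristic. For two points of $\Fl$ we write $g\xrightarrow{w}g'$ if $g^{-1}g'\in\CI w\CI$. Such pairs form a locally closed subset $O(w)\subset\Fl\times\Fl$, and
\begin{equation}\label{eq:conv}
O(w)\times_{\Fl}O(w')\cong O(ww')\qquad\text{if }\ell(ww')=\ell(w)+\ell(w').
\end{equation}
Since $\Fl$ is perfect, $\varphi=b\s$ is an automorphism of $\Fl$ over $\kk$. It carries $O(w)$ to $O(\s(w))$, and $X_x(b)=\{g\mid g\xrightarrow{x}\varphi g\}$.

We view $\chi\in X^*(S)$ as a character of $\CI$ via $\CI\to H$. It defines the equivariant line bundle
\[
L_\chi=LG\times^{\CI,\chi}\BA^1
\]
on $\Fl$. The complement of its zero section is denoted $L_\chi^\times$.

\subsection{Minimal length elements}\label{sec:minlen}
\begin{definition}
Let $x\in\tW$ and $s\in\BS_\af$. A \emph{step} $x\to x'$ with label $s$ is one of the following.
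\begin{itemize}
\item Type $0$: we have $x'=sx\s(s)$ and $\ell(x')=\ell(x)$, and $sx<x$ or $x\s(s)<x$.
\item Type I: we have $\ell(sx\s(s))=\ell(x)-2$ and $x'=sx$.
\item Type II: we have $\ell(sx\s(s))=\ell(x)-2$ and $x'=sx\s(s)$.
\end{itemize}
\end{definition}
The reverse of a step of type $0$ is again of type $0$. By the exchange condition,
\begin{equation}\label{eq:exchange}
sx>x\text{ and }x\s(s)>x\implies \ell(sx\s(s))=\ell(x)+2\ \text{ or }\ sx\s(s)=x.
\end{equation}
Hence every non-trivial cyclic shift that preserves the length is a step of type $0$.

We call $e\in\tW$ \emph{standard} if it has minimal length in its $\s$-conjugacy class and comes with a factorization $e=uy$ and a spherical set $K$ with the following properties:
\begin{itemize}
\item $y$ is $\s$-straight and is the shortest element of $W_Ky$;
\item $\delta=\Ad(y)\circ\s$ preserves $K$;
\item $u\in W_K$ has $\delta$-support $K$.
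\end{itemize}
Here $\s$-straight means $\ell(y)=\langle\nu(\dot y),2\rho\rangle$, where $\nu$ is the dominant Newton point. We also write $\delta$ for the action of $y\circ\s$ on $X^*(S)$.

\begin{theorem}[He--Nie \cite{HN14}, cf.\ {\cite[\S2]{He14}}]\label{thm:HN}
Every element of $\tW$ can be transformed into a standard element by steps of types $0$ and II.
\end{theorem}
The condition on the support of $u$ is not part of the usual statement. It is achieved by shrinking $K$.

Let $e=uy$ be standard. Then $\Ad(\dot y)\circ\s$ induces a Frobenius endomorphism $\phi$ of $\overline G_K$ over $\mathbb F_q$. With $\overline B=H\overline U$ denoting the standard Borel subgroup, put
\begin{gather*}
X'=\{g\overline B\mid g^{-1}\phi(g)\in\overline Bu\overline B\},\qquad
Y'=\{g\overline U\mid g^{-1}\phi(g)\in\overline U\dot u\overline U\},\\
T'=\{t\in H\mid \dot u\phi(t)\dot u^{-1}=t\}.
\end{gather*}
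The variety $X'\subseteq\CP_K/\CI$ is irreducible, because $u$ has full $\delta$-support. The map $Y'\to X'$ is a torsor under the finite group $T'$, whose order is prime to $p$ \cite[\S1]{DL76}. As $Y'$ is a reduction to $T'$ of the $H$-torsor $\overline G_K/\overline U$ over $X'$, we have
\begin{equation}\label{eq:cover}
L_\chi|_{X'}\cong Y'\times^{T',\chi}\BA^1.
\end{equation}

\begin{theorem}[He {\cite[Theorems~3.5 and~4.8 and their proofs]{He14}}, cf.\ \cite{HNY24}]\label{thm:He}
Let $e=uy$ be standard. Then $X_e(b)\neq\emptyset$ if and only if $[b]=[\dot y]$. For $b=\dot y$, the scheme $X_e(b)$ is the disjoint union of the translates of $X'$ under $\BJ_b(F)/(\BJ_b(F)\cap\CP_K)$.
\end{theorem}

The minimality of $e$ implies that $u$ has minimal length in its $\delta$-conjugacy class in $W_K$. Thus the next result applies to $u$.

\begin{theorem}\label{thm:affine}
Let $u$ be of minimal length in its twisted conjugacy class in a finite Weyl group.
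\begin{enumerate}[(a)]
\item The Deligne--Lusztig variety of $u$ is affine \cite{OR08,He08,BR08}.
\item If $u$ has full $\delta$-support, then it is \emph{elliptic}: $u\delta$ fixes no non-zero vector in the span of the roots \cite[\S7]{He07}.
\end{enumerate}
\end{theorem}

The \emph{components} of $e$ are the $\delta$-connected components $C$ of $K$. Write $u=\prod_Cu_C$ with $u_C\in W_C$. We call $C$ \emph{Coxeter} if $u_C$ is a $\delta$-Coxeter element of $W_C$, and we say that $e$ is \emph{of Coxeter type} if all its components are Coxeter.

\subsection{Reduction paths}
A \emph{reduction path} of $x$ is a sequence of steps
\[
\pp:\quad x=x_0\to x_1\to\dots\to x_n=e
\]
whose endpoint $e=uy$ is standard. We put $[b]_\pp=[\dot y]$. If $s_j$ is the label of $x_{j-1}\to x_j$, the \emph{roots of $\pp$} are
\[
\beta_j=s_ns_{n-1}\cdots s_{j+1}(\alpha_{s_j})\in\Phi\qquad(1\leq j\leq n).
\]

A \emph{reduction tree} \cite{HNY24} is built recursively from Theorem~\ref{thm:HN}. One applies steps of type $0$ until the element is standard or admits a step of type II. In the second case, one branches into the steps of types I and II with that label. Each branch of the tree is a reduction path. Unlike \cite{HNY24}, we record the steps of type $0$, because they affect the roots $\beta_j$.

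\section{Line bundles on classical Deligne--Lusztig varieties}\label{sec:classical}
In this section we work with ordinary varieties over $\kk$. Let $\mathsf G$ be a simply connected semisimple group with Frobenius endomorphism $\phi$ over $\mathbb F_q$. Fix a $\phi$-stable Borel pair. Let $\CB$ be the flag variety, $\BS$ the set of simple reflections, $P$ the weight lattice, and $\omega_s$ ($s\in\BS$) the fundamental weights. Let $\delta$ be the automorphism induced by $\phi$. \emph{We assume that $\BS$ is $\delta$-connected.}

For $J\subseteq\BS$, let $\mathsf P_J$ be the standard parabolic subgroup with Weyl group $W_J$, and put $\CB_J=\mathsf G/\mathsf P_J$. The line bundles $L_\chi$ on $\CB$, for $\chi\in P$, are defined as before. Thus $L_\chi$ has degree $-\langle\chi,\alpha_s^\vee\rangle$ on the fibres of $\CB\to\CB_{\{s\}}$. Moreover $L_{-\rho}$ is ample for $\rho=\sum_s\omega_s$, and $\phi^*L_\chi\cong L_{q\delta^{-1}\chi}$. We write $X(w)\subseteq\CB$ for the Deligne--Lusztig variety of $w$.

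\begin{theorem}\label{thm:units}
Let $w$ have full $\delta$-support.
\begin{enumerate}[(a)]
\item If $w$ is a $\delta$-Coxeter element, then every $L_\chi$ is trivial on $X(w)$.
\item Otherwise, every invertible function on $X(w)$ is constant, and $L_\chi$ is trivial on $X(w)$ if and only if $\chi\in(q-w\delta)P$.
\end{enumerate}
\end{theorem}

Part (a) is known. By Lusztig \cite[(2.5), (2.6)]{Lus76}, such an $X(w)$ lies in the open Schubert cell, which is an affine space. This is also the input used in \cite{NSY}. The rest of the section proves (b).

\subsection{The compactification}
For an arbitrary word $(s_1,\dots,s_n)$ in $\BS$, consider
\[
\overline X(s_1,\dots,s_n)=\{(g_0,\dots,g_n)\in\CB^{n+1}\mid g_n=\phi(g_0),\ g_{i-1}=g_i\text{ or }g_{i-1}\xrightarrow{s_i}g_i\}.
\]
We need the following facts \cite[9.11]{DL76}, \cite[\S2.3]{DMR07}, \cite[Proposition~8.4]{DM06}.
\begin{enumerate}[(i)]
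\item This variety is smooth and projective of dimension $n$. The equation $g_{i-1}=g_i$ cuts out a smooth divisor $D_i$, which is the variety of the word with $s_i$ omitted.
\item Let $J$ be the union of the $\delta$-orbits of the letters. The irreducible components are pairwise disjoint, and they are the fibres of the map to the finite set $\CB_J^\phi$ induced by $g_0$.
\end{enumerate}

Now fix a reduced word $w=s_1\cdots s_n$ and write $\overline X$ for its variety. It is irreducible, and $X(w)$ is the complement of $\bigcup_iD_i$. Put $\alpha_i=\alpha_{s_i}$, and let $o_i$ be the $\delta$-orbit of $s_i$. We write $\Pic\overline X$ additively. Let $[\chi]_i$ be the pullback of $L_\chi$ along $g_i$. Then
\begin{equation}\label{eq:rel}
[\chi]_i=[s_i\chi]_{i-1}-\langle\chi,\alpha_i^\vee\rangle D_i,\qquad[\chi]_n=[q\delta^{-1}\chi]_0.
\end{equation}
The second relation is clear. For the first, consider $\CB\times_{\CB_{\{s_i\}}}\CB$. The bundles $\pr_2^*L_\chi$ and $\pr_1^*L_{s_i\chi}$ are isomorphic on the complement of the diagonal, which is a single $\mathsf G$-orbit. So they differ by a multiple of the diagonal. The multiple is found by taking degrees on a fibre of $\pr_1$.

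Iterating \eqref{eq:rel} gives the identity, familiar from \cite[\S9]{DL76},
\begin{equation}\label{eq:DL}
[(q\delta^{-1}-w)\chi]_0=-\sum_{i=1}^n\langle s_{i+1}\cdots s_n\chi,\alpha_i^\vee\rangle D_i.
\end{equation}
The operator $q\delta^{-1}-w=(q-w\delta)\delta^{-1}$ is invertible on $P\otimes\BQ$, because $w\delta$ has finite order.

\subsection{Boundary curves}
For a rational flag $g\in\CB^\phi$, the point $(g,\dots,g)$ lies on all the $D_i$. Let $D_i(g)$ be the component of $D_i$ through it. By (ii) and Lang's theorem, every component of $D_i$ has this form. Likewise, let $\Gamma_j(g)$ be the component through this point of the curve $\bigcap_{i\neq j}D_i=\overline X(s_j)$. On this curve,
\[
g_0=\dots=g_{j-1},\qquad g_j=\dots=g_n=\phi(g_0).
\]
Since $\mathsf G^\phi$ acts transitively on $\CB^\phi$, the intersection number $c_{ij}=D_i\cdot\Gamma_j(g)$ does not depend on $g$.

\begin{lemma}\label{lem:curves}
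\begin{enumerate}[(a)]
\item If $o_i\neq o_j$ are joined by an edge of the Dynkin diagram, then $c_{ij}<0$.
\item The classes $D_1,\dots,D_n$ are linearly independent in $\Pic\overline X\otimes\BQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $j$, and let $d_t$ be the degree of $[\omega_t]_0$ on $\Gamma=\Gamma_j(g)$. The map $g_0$ embeds $\Gamma$ into a fibre of $\CB\to\CB_{o_j}$. Hence $d_t=0$ for $t\notin o_j$, and $\sum_td_t<0$ by the ampleness of $L_{-\rho}$.

For $t\neq s_j$, relation \eqref{eq:rel} gives $[\omega_t]_j=[\omega_t]_{j-1}$, and so $d_t=q\,d_{\delta^{-1}t}$. Thus each $d_t$ with $t\in o_j$ is a positive multiple of $d_{s_j}$, and all of them are negative. For any $k$, the degree of $[\omega_t]_k$ on $\Gamma$ is $d_t$ or $q\,d_{\delta^{-1}t}$. It is therefore negative for $t\in o_j$ and zero otherwise.

(a) By \eqref{eq:rel} we have $D_i=[\omega_{s_i}-\alpha_i]_{i-1}-[\omega_{s_i}]_i$. Since $g_{i-1}=g_i$ on $\Gamma$, this gives
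\[
c_{ij}=[-\alpha_i]_{i-1}\cdot\Gamma=\sum_{t\in o_j}-\langle\alpha_i,\alpha_t^\vee\rangle\,\bigl([\omega_t]_{i-1}\cdot\Gamma\bigr).
\]
The integers $-\langle\alpha_i,\alpha_t^\vee\rangle$ are non-negative, as $s_i\notin o_j$. At least one is positive, since a power of $\delta$ moves the given edge to an edge at $s_i$. So $c_{ij}<0$.

(b) The class $M_j=[\rho]_j-[\rho]_{j-1}$ has degree zero on $\Gamma_k(g)$ for $k\neq j$. On $\Gamma_j(g)$ it has degree $(q-1)\sum_td_t\neq0$. Hence $M_1,\dots,M_n$ are linearly independent. By \eqref{eq:DL} and \eqref{eq:rel}, they lie in the $\BQ$-span of $D_1,\dots,D_n$. This span thus has dimension $n$.
\end{proof}

\subsection{Units and torsion line bundles}
\begin{proof}[Proof of Theorem~\ref{thm:units} (b)]
Let $f$ be invertible on $X(w)$. Its divisor $E$ on $\overline X$ is supported on the boundary. Let $m_i(g)$ be the multiplicity of $D_i(g)$ in $E$. By (ii), the functions $m_i:\CB^\phi\to\BZ$ have two properties.
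\begin{enumerate}[(1)]
\item The value $m_i(g)$ depends only on the image of $g$ in $\CB_{\BS-o_i}$.
\item If $o_i=o_k$ for some $k\neq i$, then $m_i$ is constant.
\end{enumerate}
As $w$ is not a $\delta$-Coxeter element, (2) shows that at least one $m_j$ is constant. We claim that all of them are.

Suppose not. The orbits $o_k$ cover $\BS$, and $\BS$ is $\delta$-connected. So we find $i$ and $j$ such that $m_j$ is constant, $m_i$ is not, and $o_i\neq o_j$ are joined by an edge. The part of $E$ supported on $D_j$ is $m_jD_j$. For $k\neq j$, the curve $\Gamma_j(g)$ lies in $D_k(g)$ and misses the other components of $D_k$. Since $E$ is principal, we obtain
\begin{equation}\label{eq:harmonic}
0=E\cdot\Gamma_j(g)=\sum_{k=1}^nc_{kj}\,m_k(g)\qquad\text{for all }g\in\CB^\phi.
\end{equation}

Let $g,g'\in\CB^\phi$ have the same image in $\CB_o$, where $o$ is a $\delta$-orbit. We show that $m_i(g)=m_i(g')$. If $o\neq o_i$, this is (1). Let $o=o_i$. For $k\neq i$ we have $o_k\neq o_i$ by (2), and hence $m_k(g)=m_k(g')$ by (1). Now \eqref{eq:harmonic} and Lemma~\ref{lem:curves} (a) give $m_i(g)=m_i(g')$.

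Viewed as a function on $\mathsf G^\phi$, the function $m_i$ is therefore right invariant under each $\mathsf P_o^\phi$. These subgroups generate $\mathsf G^\phi$. So $m_i$ is constant, a contradiction.

This proves the claim, and $E=\sum_im_iD_i$. By Lemma~\ref{lem:curves} (b) we get $E=0$. Hence $f$ is constant.

We turn to line bundles. If $\chi\in(q-w\delta)P$, then $L_\chi$ is trivial on $X(w)$ by \eqref{eq:DL}. Conversely, let $L_\chi$ be trivial on $X(w)$. Then $[\chi]_0$ is the class of a divisor $E'$ supported on the boundary. Write $\chi=(q\delta^{-1}-w)\lambda$ with $\lambda\in P\otimes\BQ$, and choose $N\geq1$ with $N\lambda\in P$. By \eqref{eq:DL}, the divisor
\[
NE'+N\sum_i\langle s_{i+1}\cdots s_n\lambda,\alpha_i^\vee\rangle D_i
\]
is principal. It is supported on the boundary, so it vanishes by the first part. Thus all the numbers $\langle s_{i+1}\cdots s_n\lambda,\alpha_i^\vee\rangle$ are integers.

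Descending induction on $i$ now gives $\langle\lambda,\alpha_i^\vee\rangle\in\BZ$ and $s_i\cdots s_n\lambda\equiv\lambda\pmod P$. In particular $w\lambda\equiv\lambda$, and so $q\delta^{-1}\lambda\equiv\lambda\pmod P$. It follows that the set
\[
\{s\in\BS\mid\langle\lambda,\alpha_s^\vee\rangle\in\BZ\}
\]
is stable under $\delta^{-1}$. It contains all the $s_i$, so it equals $\BS$. Therefore $\lambda\in P$ and $\chi\in(q-w\delta)P$.
\end{proof}

For elliptic $w$, the lattice $(q-w\delta)P$ contains no small non-zero weights.

\begin{lemma}\label{lem:small}
Let $w$ be elliptic and $0\neq\chi\in(q-w\delta)P$. Then $\langle\chi,\gamma^\vee\rangle\geq q$ for some root $\gamma$.
\end{lemma}
\begin{proof}
Put $\theta=w\delta$ and write $\chi=q\lambda-\theta\lambda$ with $0\neq\lambda\in P$. Choose a $\theta$-orbit of coroots on which $\lambda$ takes a positive value. The sum over this orbit is fixed by $\theta$, hence zero. So $\lambda$ also takes a negative value on the orbit. The orbit therefore contains some $\gamma^\vee$ with $\langle\lambda,\gamma^\vee\rangle\geq1$ and $\langle\lambda,\theta^{-1}\gamma^\vee\rangle\leq0$. For this coroot, $\langle\chi,\gamma^\vee\rangle\geq q$.
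\end{proof}

\section{The pieces of an affine Deligne--Lusztig variety}
\subsection{Reduction step}\label{sec:step}
We return to the setting of \S\ref{sec:prelim}.

\begin{lemma}\label{lem:Os}
Let $s\in\BS_\af$.
\begin{enumerate}[(a)]
\item The projection $\pr_1:O(s)\to\Fl$ is a torsor under the line bundle $L_{\alpha_s}$.
\item On $O(s)$ we have $\pr_2^*L_\chi\cong\pr_1^*L_{s\chi}$ for all $\chi\in X^*(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $O(s)=LG\times^\CI(\CI s\CI/\CI)$. Here $\CI s\CI/\CI$ is the open cell in the flag variety of $\overline G_{\{s\}}$, and $\CI$ acts on it through the Borel subgroup $H\overline U$. The group $\overline U\cong\BG_a$ acts simply transitively. The torus $H$ fixes the point $\dot s$ and acts on $\overline U$ by $\alpha_s$. This proves (a).

The torus $H$ acts on the fibre of $L_\chi$ at $\dot s$ by $s\chi$. So on the cell, $L_\chi$ is $\CI$-equivariantly isomorphic to the constant bundle with character $s\chi$. This proves (b).
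\end{proof}

The maps in the next lemma are those of \cite[proof of Theorem~1.6]{DL76} and \cite[Corollary~2.5.3]{GH10}; see also \cite[\S3]{NSY}. We recall their construction in order to identify the bundles.

\begin{lemma}\label{lem:step}
For each step $x\to x'$ with label $s$, there is a $\BJ_b(F)$-stable locally closed subset $V\subseteq X_x(b)$ and an equivariant morphism $\pi:V\to X_{x'}(b)$ with the following properties.
\begin{enumerate}[(a)]
\item In type $0$, we have $V=X_x(b)$ and $\pi$ is an isomorphism.
\item In type I, the subset $V$ is open, and it is isomorphic to $L_{\alpha_s}^\times$ over $X_{x'}(b)$.
\item In type II, the subset $V$ is the complement of the one in (b), and it is a torsor under $L_{\alpha_s}$ over $X_{x'}(b)$.
\item In all types, $L_\chi|_V\cong\pi^*L_{s\chi}$ for all $\chi\in X^*(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we will have $(\pi(g),g)\in O(s)$, so (d) follows from Lemma~\ref{lem:Os} (b).

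For type $0$, we may assume $sx<x$ after reversing the step if necessary. By \eqref{eq:conv}, each $g\in X_x(b)$ determines a unique $h$ with $g\xrightarrow{s}h\xrightarrow{sx}\varphi g$. Then $h\xrightarrow{sx}\varphi g\xrightarrow{\s(s)}\varphi h$, so $h\in X_{x'}(b)$. Put $\pi(g)=h$. By \eqref{eq:conv} again, $h$ determines $\varphi g$, and hence $g$. This gives the inverse morphism.

Now let $z=sx\s(s)$ have length $\ell(x)-2$. Each $g\in X_x(b)$ determines unique $h,h'$ with
\[
g\xrightarrow{s}h\xrightarrow{z}\varphi h'\xrightarrow{\s(s)}\varphi g.
\]
This identifies $X_x(b)$ with
\[
\{(g,h,h')\mid h\xrightarrow{s}g,\ h'\xrightarrow{s}g,\ h\xrightarrow{z}\varphi h'\}.
\]
Again put $\pi(g)=h$. The closed subset where $h=h'$ is $\{(h,g)\in O(s)\mid h\in X_z(b)\}$. By Lemma~\ref{lem:Os} (a), it is a torsor as in (c).

On the open complement we have $h'\xrightarrow{s}h$, and so $h\xrightarrow{z}\varphi h'\xrightarrow{\s(s)}\varphi h$. By \eqref{eq:conv}, such pairs $(h,h')$ correspond to the points $h\in X_{sx}(b)$. Thus $h\mapsto(h,h')$ is a section of $O(s)$ over $X_{sx}(b)$, and our open subset is the complement of this section. The section identifies the torsor with $L_{\alpha_s}$, which proves (b).
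\end{proof}

\subsection{Main result}\label{sec:mainresult}
Let $\pp:x_0\to\dots\to x_n=e$ be a reduction path of $x$, and let $\pi_j$ be the map attached to its $j$-th step. Put $Z_n=X_e(b)$ and $Z_{j-1}=\pi_j^{-1}(Z_j)$. We obtain a tower
\begin{equation}\label{eq:tower}
X_\pp\coloneqq Z_0\to Z_1\to\dots\to Z_n=X_e(b).
\end{equation}
By Lemma~\ref{lem:step} and Theorem~\ref{thm:He}, the variety $X_x(b)$ is the disjoint union of the locally closed subsets $X_\pp$, where $\pp$ runs over the branches of a reduction tree with $[b]_\pp=[b]$.

\begin{theorem}\label{thm:main}
Let $\pp$ be a reduction path with $[b]_\pp=[b]$, and let $X'$, $Y'$ and $T'$ be attached to its endpoint. The connected components of $X_\pp$ are irreducible and affine, and $\BJ_b(F)$ permutes them transitively. Each of them is isomorphic to the fibre product over $X'$ of the bundles $L^\times_{\beta_j}$ for $j$ of type I and $L_{\beta_j}$ for $j$ of type II. Equivalently, it is isomorphic to
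\[
Y'\times^{T'}\Bigl(\prod_{j\text{ of type I}}\BG_m\times\prod_{j\text{ of type II}}\BA^1\Bigr),
\]
with $T'$ acting on the $j$-th factor through $\beta_j$. Under this isomorphism, the maps of type I and II in \eqref{eq:tower} forget the corresponding factors.
\end{theorem}
\begin{proof}
We may take $b=\dot y$. Let $r_j:Z_j'\to X'$ be the restriction of $Z_j\to Z_n$ to $X'$. By Theorem~\ref{thm:He}, the scheme $X_\pp$ is the disjoint union of the $\BJ_b(F)$-translates of $Z_0'$. So it suffices to describe $Z_0'$.

We show by descending induction that $Z_j'$ is the fibre product of the listed bundles with index greater than $j$. This is clear for $j=n$. Assume it for some $j\geq1$. Then $Z_j'$ is affine, because $X'$ is affine by Theorem~\ref{thm:affine} (a). Repeated use of Lemma~\ref{lem:step} (d) gives
\[
L_{\alpha_{s_j}}|_{Z_j'}\cong r_j^*L_{s_n\cdots s_{j+1}\alpha_{s_j}}=r_j^*L_{\beta_j}.
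\]
If step $j$ has type $0$, then $Z_{j-1}'\cong Z_j'$. If it has type I, then $Z'_{j-1}\cong r_j^*L_{\beta_j}^\times$. If it has type II, then $Z_{j-1}'$ is a torsor under $r_j^*L_{\beta_j}$. This torsor has a section, because $H^1(Z_j',r_j^*L_{\beta_j})=0$ on the affine scheme $Z_j'$. Hence $Z_{j-1}'\cong r_j^*L_{\beta_j}$.

This completes the induction. In particular $Z_0'$ is irreducible and affine. The second description follows from \eqref{eq:cover}.
\end{proof}

\subsection{A converse to the product theorem}\label{sec:converse}
\begin{definition}
The path $\pp$ \emph{splits} if, for $[b]=[b]_\pp$, each map $Z_{j-1}\to Z_j$ of type I (resp.\ II) is isomorphic to the projection from $Z_j\times\BG_m$ (resp.\ $Z_j\times\BA^1$). The isomorphisms are not required to be linear.
\end{definition}

Let $C$ be a component of a standard element. Denote by $P_C$ the weight lattice of the root system of $\overline G_C$. For $\chi\in X^*(S)$, let $\chi|_C\in P_C$ be its restriction to the coroot lattice.

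\begin{proposition}\label{prop:trivial}
Let $e=uy$ be standard.
\begin{enumerate}[(a)]
\item The bundle $L_\chi$ is trivial on $X'$ if and only if $\chi|_C\in(q-u\delta)P_C$ for every non-Coxeter component $C$.
\item If $q\geq5$ and $\chi\in\Phi$, this holds if and only if $\chi|_C=0$ for every non-Coxeter component $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Perfection changes the Picard group by inverting $p$ \cite[Lemma~3.5]{BS17}. By \eqref{eq:cover}, which also holds before perfection, the order of $L_\chi|_{X'}$ is prime to $p$. So we may work with ordinary varieties.

The simply connected cover of the derived group of $\overline G_K$ is a product over the components $C$. Accordingly $X'=\prod_CX(u_C)$, and $L_\chi$ is the exterior tensor product of the bundles $L_{\chi|_C}$. By restriction to slices, it is trivial if and only if each factor is. Now apply Theorem~\ref{thm:units}.

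(b) The element $u_C$ is elliptic by Theorem~\ref{thm:affine} (b). Any two roots $\chi,\gamma\in\Phi$ satisfy $\langle\chi,\gamma^\vee\rangle\leq4$. The claim follows from Lemma~\ref{lem:small}.
\end{proof}

\begin{theorem}\label{thm:split}
For a reduction path $\pp$ with endpoint $e=uy$, the following are equivalent.
\begin{enumerate}[(i)]
\item The path $\pp$ splits.
\item For each step $j$ of type I or II, the bundle $L_{\beta_j}$ is trivial on $X'$.
\item For each such $j$ and each non-Coxeter component $C$, we have $\beta_j|_C\in(q-u\delta)P_C$.
\end{enumerate}
If $q\geq5$, they are also equivalent to the vanishing of all the $\beta_j|_C$ in (iii).
\end{theorem}
\begin{proof}
In view of Theorem~\ref{thm:main} and Proposition~\ref{prop:trivial}, only (i) $\Rightarrow$ (ii) remains. Let $\pp$ split. Then each $r_j:Z_j'\to X'$ has a section. Pull back $Z_{j-1}'\to Z_j'$ along it.

For $j$ of type I we get $L_{\beta_j}^\times\cong X'\times\BG_m$ over $X'$, so $L_{\beta_j}$ has a nowhere vanishing section. For $j$ of type II we get $L_{\beta_j}\cong X'\times\BA^1$ as schemes over $X'$. Then $L_{\beta_j}$ has two disjoint sections, and their difference vanishes nowhere.
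\end{proof}

Following \cite{NSY}, a \emph{lift} of a subscheme of $\Fl$ is a section of $LG\to\Fl$ over it.

\begin{corollary}\label{cor:lift}
Let $q\geq5$ and let $e=uy$ be standard. Then $X_e(\dot y)$ has a lift if and only if $e$ is of Coxeter type.
\end{corollary}
\begin{proof}
The existence of a lift in Coxeter type is proved in \cite{NSY}. Conversely, a lift trivializes every $L_\chi$. If $s$ lies in a non-Coxeter component, then $L_{\alpha_s}$ is non-trivial on $X'$ by Proposition~\ref{prop:trivial} (b).
\end{proof}

\subsection{The basic case}\label{sec:basic}
Write $x=w\tau$ with $w\in W_\af$ and $\tau\in\Omega$, and put $\delta=\Ad(\tau)\circ\s$. The \emph{$\s$-support} $\supp_\s(x)$ is the $\delta$-support of $w$.

Steps preserve the coset $W_\af\tau$. If a reduction path of $x$ ends in $e=uy$ and $[\dot y]$ is basic, then $\ell(y)=0$. Hence $y=\tau$, our $\delta$ agrees with the one from \S\ref{sec:minlen}, and $K=\supp_\s(e)$.

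\begin{lemma}\label{lem:supp}
For a step $x\to x'$ with label $s$, we have $\supp_\s(x)=\supp_\s(x')\cup\delta^\BZ(s)$. If the step has type $0$, then $s\in\supp_\s(x')$.
\end{lemma}
\begin{proof}
We have $sw<w$ or $w\delta(s)<w$, so $s\in\supp_\s(x)$. Since $x'$ is $sw\tau$ or $sw\delta(s)\tau$, the first claim follows. The second follows by reversing the step.
\end{proof}

\begin{theorem}\label{thm:basic}
Let $q\geq5$. Suppose that $x$ is not of minimal length in its $\s$-conjugacy class and that $\supp_\s(x)$ is $\delta$-connected. A reduction path $\pp$ of $x$ with $[b]_\pp$ basic splits if and only if its endpoint is of Coxeter type.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:split}, it suffices to find, for each component $C$ of the endpoint, a step $j$ of type I or II with $\beta_j|_C\neq0$.

Let $\partial C$ be the set of nodes outside $C$ that are adjacent to $C$. It is $\delta$-stable and disjoint from $K$. Call an index $j$ \emph{relevant} if $s_j\in\partial C$, or if $s_j\in C$ and step $j$ has type I or II. By Lemma~\ref{lem:supp},
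\begin{equation}\label{eq:supp}
\supp_\s(x_j)=K\cup\bigcup_{i>j}\delta^\BZ(s_i).
\end{equation}

We first show that a relevant index exists. If no label lies in $\partial C$, then $\supp_\s(x)$ misses $\partial C$ by \eqref{eq:supp}. Being $\delta$-connected, it equals $C$, so all labels lie in $C$. As $x$ is not of minimal length, some step has type I or II. Its index is relevant.

Let $j$ be the largest relevant index. If $s_j\in\partial C$, then $s_j\notin\supp_\s(x_j)$ by \eqref{eq:supp}, so step $j$ is not of type $0$ by Lemma~\ref{lem:supp}. Hence step $j$ has type I or II in either case.

Let $V_C$ be the span of the coroots of $C$. The root $\alpha_{s_j}$ does not vanish on $V_C$, since $s_j\in C\cup\partial C$. For $i>j$ we have $s_i\notin\partial C$. So $s_i$ lies in $C$ or fixes $V_C$ pointwise, and in both cases it preserves $V_C$. Therefore $\beta_j=s_n\cdots s_{j+1}\alpha_{s_j}$ does not vanish on $V_C$.
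\end{proof}

\begin{lemma}\label{lem:onestep}
Let $C\subset\BS_\af$ be spherical and $\delta$-stable. Let $u\in W_C$ be elliptic and of minimal length in its $\delta$-conjugacy class in $W_C$. Let $s\notin C$ be adjacent to $C$. Then $u\tau$ is standard, and $su\delta(s)\tau\to u\tau$ is a step of type II with label $s$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:HN} and Lemma~\ref{lem:supp}, one reaches a minimal length element from $u\tau$ by $\s$-conjugating with an element of $W_C$. So $u\tau$ has minimal length. An elliptic element has full $\delta$-support, hence $u\tau$ is standard.

By \eqref{eq:exchange}, it remains to exclude $su\delta(s)=u$. In that case $u\delta$ would send the simple affine root of $s$ to plus or minus itself. The sign is plus, because $u\delta(s)>u$. Then $u\delta$ would fix $\alpha_s|_C\neq0$, contradicting ellipticity.
\end{proof}

\begin{corollary}\label{cor:class}
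Let $q\geq5$, assume that $\BS_\af$ is connected, and let $\tau\in\Omega$. All reduction paths $\pp$ with $[b]_\pp=[\dot\tau]$ split if and only if the Coxeter diagram and $\delta=\Ad(\tau)\circ\s$ are one of the following:
\begin{enumerate}[(i)]
\item $\widetilde A_n$ with a rotation, possibly trivial;
\item $\widetilde C_2$ with its non-trivial automorphism;
\item $\widetilde D_4$ with an automorphism of order four.
\end{enumerate}
\end{corollary}
\begin{proof}
Such a path lies in $W_\af\tau'$ for an $\Omega$-$\s$-conjugate $\tau'$ of $\tau$. Replacing $\tau$ by $\tau'$ changes the pair $(\BS_\af,\delta)$ only by an isomorphism.

In cases (i)--(iii), each connected component of a proper $\delta$-stable subdiagram has type $A$, and any power of $\delta$ that preserves it acts trivially on it. The only elliptic class of a symmetric group is the Coxeter class. Hence all endpoints are of Coxeter type, and all paths split by Theorem~\ref{thm:split}.

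In every other case there is a proper $\delta$-stable subdiagram $C$ of type $B_2$, $G_2$, $D_4$, ${}^2A_2$, ${}^2A_3$ or ${}^3D_4$. Indeed:
\begin{itemize}
\item If $\delta$ is trivial, the diagram contains $B_2$, $G_2$ or $D_4$.
\item If $\delta$ is a reflection of $\widetilde A_n$ ($n\geq2$), the flip of $\widetilde C_n$ ($n\geq3$), or exchanges the two branch nodes of $\widetilde D_n$ ($n\geq5$), take two or three consecutive nodes symmetric about the axis.
\item If $\delta$ has order three on $\widetilde D_4$ or $\widetilde E_6$, take the branch node and the three neighbours permuted by $\delta$.
\item In the remaining cases, $\delta$ fixes a branch node and exchanges two of its neighbours. Take these three nodes.
\end{itemize}
Let $w_C$ be the longest element of $W_C$. In the first five types, $w_C\delta=-1$, whereas $c\delta$ has order $4$ or $6$ for a $\delta$-Coxeter element $c$. In type ${}^3D_4$, the operator $w_C\delta=-\delta$ has order $6$, whereas $c\delta$ has order $12$. So the class of $w_C$ is elliptic and is not the Coxeter class.

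Let $u$ have minimal length in this class, and choose $s\notin C$ adjacent to $C$. Lemma~\ref{lem:onestep} gives a path with a single step, whose root $\alpha_s$ satisfies $\alpha_s|_C\neq0$. It does not split, by Theorem~\ref{thm:split}.
\end{proof}

\subsection{Examples}\label{sec:examples}
\begin{example}\label{ex:C2}
Let $G=\mathrm{Sp}_4$ and let $q$ be arbitrary. Number the simple affine reflections so that $\alpha_{s_0}=-2\epsilon_1$, $\alpha_{s_1}=\epsilon_1-\epsilon_2$ and $\alpha_{s_2}=2\epsilon_2$. Let $w_0=s_2s_1s_2s_1=-1$ and $x=s_0w_0s_0$. By Lemma~\ref{lem:onestep}, we have a step $x\to w_0$ of type II and a step $x\to w_0s_0$ of type I.

The element $w_0s_0$ is the product of $s_2$ and the translation $s_1s_2s_1s_0$, which commutes with $s_2$. Its Newton point satisfies $\langle\nu,2\rho\rangle=4$. All its conjugates have odd length at least $4$, so $w_0s_0$ has minimal length. It is not basic, hence $X_{w_0s_0}(1)=\emptyset$.

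So $X_x(1)$ consists of a single piece. Each connected component is the total space of $L_{-2\epsilon_1}$ over $X(w_0)$. Here $(q-w_0)P=(q+1)\BZ^2$. By Theorem~\ref{thm:units}, this line bundle has order $(q+1)/\gcd(2,q+1)>1$.
\end{example}

A non-trivial $\BG_m$-bundle can often be detected without reference to the map to $X'$.

\begin{proposition}\label{prop:abstract}
Let $\pp$ have $a$ steps of type I and $c$ steps of type II. Suppose that its endpoint has no Coxeter component, and that $L_{\beta_j}|_{X'}$ is non-trivial for some $j$ of type I. Then the connected components of $X_\pp$ are not isomorphic to $X'\times\BG_m^a\times\BA^c$.
\end{proposition}
\begin{proof}
Let $Z$ be a connected component. Let $\Lambda\subset\BZ^a$ be the group of tuples $(n_j)$, indexed by the steps of type I, for which $L_{\sum n_j\beta_j}$ is trivial on $X'$. Its index $m$ is finite and prime to $p$ by \eqref{eq:cover}, and $m>1$ by assumption.

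By Theorem~\ref{thm:main}, the coordinate ring of $Z$ is a domain graded by $\BZ[1/p]^a\times\BZ[1/p]^c_{\geq0}$. Its units are therefore homogeneous. By Theorem~\ref{thm:units}, the units of degree zero are constant. So up to scalars and $p$-power roots, the units of $Z$ are the trivializations indexed by $\Lambda$.

Partition $Z$ into the common level sets of all units. Each level set is a vector bundle over a torsor on $X'$ under $\Hom(\BZ^a/\Lambda,\BG_m)$. This group has order $m$ prime to $p$, so the level set has Euler characteristic $m\cdot\chi_c(X')$ \cite[Theorem~3.2]{DL76}. For $X'\times\BG_m^a\times\BA^c$, the level sets have Euler characteristic $\chi_c(X')$. Since $\chi_c(X')\neq0$ by \cite[Theorem~7.1]{DL76}, the two schemes are not isomorphic.
\end{proof}

\begin{example}\label{ex:G2}
Let $G$ be split of type $G_2$, with $s_0$ adjacent to $s_1$, and let $q$ be arbitrary. The rotation $u=s_1s_2s_1s_2$ has order three. Put $x=s_2s_0us_0$. This word of length seven is reduced, because the only braid moves that ever apply to it exchange $s_0$ and $s_2$. Using Lemma~\ref{lem:onestep}, we get a reduction path
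\[
x\to s_0us_0\to u,
\]
with a step of type I labelled $s_2$ and a step of type II labelled $s_0$.

The root of the first step is $s_0\alpha_{s_2}=\alpha_{s_2}$. The operator $q-u$ multiplies squared lengths by $q^2+q+1\geq7$, and $P$ is the root lattice. So $(q-u)P$ contains no root. By Propositions~\ref{prop:trivial} and~\ref{prop:abstract}, the components of this piece of $X_x(1)$ are not isomorphic to $X(u)\times\BG_m\times\BA^1$.
\end{example}

\begin{remark}
We have no analogue of Proposition~\ref{prop:abstract} for steps of type II. Theorem~\ref{thm:split} decides the triviality of the tower. It does not exclude that a direct sum of several non-trivial $L_{\beta_j}$ is a trivial vector bundle.
\end{remark}

\subsection{Parahoric level}\label{sec:EKOR}
Let $J\subset\BS_\af$ be spherical and $\s$-stable, and let $\pi_J:\Fl\to LG/\CP_J$ be the projection. If $x$ is the shortest element of $W_Jx$, the image $\pi_J(X_x(b))$ is the EKOR stratum of $x$. The following result can also be deduced from the description of these strata in \cite[\S4]{GH15}. We give a direct proof.

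\begin{proposition}\label{prop:EKOR}
Let $x$ be the shortest element of $W_Jx$. Assume that $x\circ\s$ fixes no non-zero vector in $\BQ\Phi$. Then $\pi_J$ maps $X_x(b)$ isomorphically onto its EKOR stratum.
\end{proposition}
\begin{proof}
Let $z\leq x$. Suppose that geometric points $g\in X_z(b)$ and $g'\in X_x(b)$ have the same image, so that $g\xrightarrow{v}g'$ with $v\in W_J$. Compare the chains
\[
g\xrightarrow{v}g'\xrightarrow{x}\varphi g',\qquad g\xrightarrow{z}\varphi g\xrightarrow{\s(v)}\varphi g'.
\]
By the first, $(g,\varphi g')$ has relative position $vx$, of length $\ell(v)+\ell(x)$. The second then forces $z=x$ and $vx=x\s(v)$, with lengths adding on both sides.

For $w\in\tW$, let $N(w)$ be the set of positive affine roots made negative by $w^{-1}$. We get
\[
N(v)\subseteq N(vx)=N(x)\sqcup x\s(N(v)).
\]
The set $N(v)$ is disjoint from $N(x)$, since $x$ is shortest in $W_Jx$. So $N(v)$ is stable under $x\circ\s$, and the sum of its gradients is a fixed vector in $\BQ\Phi$. These gradients are positive roots of the finite root system of $J$. Their sum can vanish only if $N(v)=\emptyset$. Thus $v=1$ and $g=g'$.

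Let $D$ be the image of the closed set $\bigcup_{z<x}X_z(b)$ under the proper map $\pi_J$. We have shown that $X_x(b)$ is the preimage of the complement of $D$ in the closed set $\bigcup_{z\leq x}X_z(b)$, and that $\pi_J$ is injective on its geometric points. So $X_x(b)$ is proper over the complement of $D$ and maps to its image by a universal homeomorphism. For perfect schemes, this is an isomorphism \cite[Lemma~3.8]{BS17}.
\end{proof}

The hypothesis holds whenever the finite part of $x$ is $\s$-conjugate to a $\s$-Coxeter element. This includes the elements $t^\mu c$ for which the statement was conjectured in \cite{NSY}, and all elements of positive Coxeter type with full support. For every $x$ as in the proposition, Theorems~\ref{thm:main} and~\ref{thm:split} describe the pieces of the EKOR stratum itself.

\begin{thebibliography}{DMR07}
\bibitem[Bar26]{Bar} E.~Barinaga, \emph{On the Picard group of Deligne--Lusztig varieties}, arXiv:2611.35753.
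\bibitem[BR08]{BR08} C.~Bonnaf\'e and R.~Rouquier, \emph{Affineness of Deligne--Lusztig varieties for minimal length elements}, J. Algebra 320 (2008).
\bibitem[BS17]{BS17} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem[DM06]{DM06} F.~Digne and J.~Michel, \emph{Endomorphisms of Deligne--Lusztig varieties}, Nagoya Math. J. 183 (2006).
\bibitem[DMR07]{DMR07} F.~Digne, J.~Michel and R.~Rouquier, \emph{Cohomologie des vari\'et\'es de Deligne--Lusztig}, Adv. Math. 209 (2007).
\bibitem[GH10]{GH10} U.~G\"ortz and X.~He, \emph{Dimensions of affine Deligne--Lusztig varieties in affine flag varieties}, Doc. Math. 15 (2010).
\bibitem[GH15]{GH15} U.~G\"ortz and X.~He, \emph{Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. 3 (2015).
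\bibitem[GHN19]{GHN19} U.~G\"ortz, X.~He and S.~Nie, \emph{Fully Hodge--Newton decomposable Shimura varieties}, Peking Math. J. 2 (2019).
\bibitem[He07]{He07} X.~He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. 215 (2007).
\bibitem[He08]{He08} X.~He, \emph{On the affineness of Deligne--Lusztig varieties}, J. Algebra 320 (2008).
\bibitem[He14]{He14} X.~He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014).
\bibitem[HN14]{HN14} X.~He and S.~Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014).
\bibitem[HNY24]{HNY24} X.~He, S.~Nie and Q.~Yu, \emph{Affine Deligne--Lusztig varieties with finite Coxeter parts}, Algebra Number Theory 18 (2024).
\bibitem[Lus76]{Lus76} G.~Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).
\bibitem[NSY25]{NSY} S.~Nie, F.~Schremmer and Q.~Yu, \emph{Lifting Deligne--Lusztig reduction and geometric Coxeter type elements}, arXiv:2507.18453.
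\bibitem[OR08]{OR08} S.~Orlik and M.~Rapoport, \emph{Deligne--Lusztig varieties and period domains over finite fields}, J. Algebra 320 (2008).
\bibitem[Orl18]{Orl18} S.~Orlik, \emph{The cohomology of Deligne--Lusztig varieties for the general linear group}, Res. Math. Sci. 5 (2018).
\bibitem[Rap05]{Rap05} M.~Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque 298 (2005).
\bibitem[SSY23]{SSY} F.~Schremmer, R.~Shimada and Q.~Yu, \emph{Affine Deligne--Lusztig varieties of positive Coxeter type}, arXiv:2312.02630.
\bibitem[SV25]{SV} F.~Schremmer and E.~Viehmann, \emph{Affine Deligne--Lusztig varieties beyond the minute case}, arXiv:2511.08879.
\bibitem[Tit79]{Tit79} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1 (1979).
\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).
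\end{thebibliography}
\end{document}
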